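\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of Getzler's Darboux theorem]
{A short proof of Getzler's Darboux theorem for Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In suitable coordinates, a Hamiltonian operator of hydrodynamic type takes
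the form $\eta^{ab}\p$, where $\eta$ is a constant metric \cite{DN}. Its
deformations are governed by a differential graded (dg) Lie algebra
$\CL_\eta$ of local multivectors. Getzler \cite{G} proved that $\CL_\eta$ is
formal, by exhibiting a weak equivalence $\sigma$ to it from a graded Lie
algebra made of two copies of an exterior algebra. We give a shorter proof
of this theorem.

The difficulty is that a local multivector is a density taken modulo total
derivatives. The densities form a de Rham complex $(\CA,d)$, but the
homotopy of the Poincar\'e lemma does not descend to $\CA/\p\CA$. The usual
remedy is to determine the kernel of $\p$, form the long exact sequence of
$$
0\longrightarrow\CA/\C\xrightarrow{\ \p\ }\CA\longrightarrow\CA/\p\CA
\longrightarrow0 ,
$$
compute its maps, and lift the resulting classes. Getzler does this on the
cone of $\p$, which he equips with Soloviev's bracket. The long exact
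sequence is also the basis of the later calculations of De Sole and Kac
\cite{DSK1,DSK2}, of Carlet, Casati and Shadrin \cite{CCS}, and of Bakalov,
De Sole and Kac \cite{BDSK}. For other treatments of the triviality of
deformations, see \cite{DMS,DZ,LZ}.

We use no resolution, no long exact sequence, and no information about the
kernel of $\p$. In their place are three observations, concerning the
derivation $d_0$ which replaces an even variable $t$ by an odd variable
$\theta$, and the derivation $e$ which does the reverse:
\begin{enumerate}
\item the variational derivative in $t$ is a chain map from $\CA/\p\CA$
back to $\CA$, so by the ordinary Poincar\'e lemma, $d_0$ sends every
cocycle to one cohomologous to a polynomial in $\theta$;
\item $de+ed=\p$, so $e$ preserves cocycles in $\CA/\p\CA$;
\item $d_0e+ed_0$ is the Euler vector field $N$, which is invertible away
from the constants.
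\end{enumerate}
Up to a constant, then, any cocycle is of the form $NG$ with $G$ a cocycle,
and
$$
NG=d_0(eG)+e(d_0G)\sim\tint\tilde\alpha+e\tint\alpha ,
$$
where $\tilde\alpha$ and $\alpha$ are polynomials in $\theta$. The
right-hand side is exactly Getzler's formula for $\sigma$. The operator $e$
also gives a one-line reason why $\sigma$ preserves brackets.

The operators themselves are not new. The derivation $d_0$ occurs in
\cite[Section 6]{G}, as does identity (3) in the special case of
polynomials in $\theta$. Writing the total derivative as a commutator, as in
(2), is Sorella's device for solving descent equations in gauge theory
\cite{S}, and the quadratic density which generates $e$ is the Virasoro
element used in \cite{BDSK}. What we have not found elsewhere is the
combination of (1)--(3), which reverses the direction of the usual argument.

Section 1 fixes notation for the Schouten bracket. Section 2 contains the
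standard argument needed for the last clause of the theorem, on Deligne
2-groupoids; it is included to make the paper self-contained. The theorem is
stated in Section 3 and proved in Section 4.

Repeated indices $a,b$ are summed, $k$ runs over the non-negative integers,
and derivatives in odd variables act from the left. A weak equivalence of dg
Lie algebras is a morphism inducing an isomorphism on cohomology; for
sheaves, weak equivalences are tested on stalks.

\section{The Schouten bracket in the formal calculus of variations}

Let $X$ be a complex manifold. The sheaf $\CA$ of densities is given on a
connected chart $U$, with coordinates $t^a=t^a_0$, by
$$
\CA(U)=\CO(U)[\,t^a_{k+1},\theta_{k,a}\mid k\ge0\,] .
$$
The variables $t^a_k$ are even, the variables $\theta_{k,a}$ are odd, and
$\theta_a=\theta_{0,a}$ transforms as $\p/\p t^a$. A density with $p+1$ odd
factors has degree $p$. Write $\p_{k,a}=\p/\p t^a_k$ and
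$\p^a_k=\p/\p\theta_{k,a}$. The total derivative and the variational
derivatives are
$$
\p=\sum_k\bigl(t^a_{k+1}\p_{k,a}+\theta_{k+1,a}\p^a_k\bigr),\qquad
\delta_a=\sum_k(-\p)^k\p_{k,a},\qquad
\delta^a=\sum_k(-\p)^k\p^a_k .
$$

Let $\CL$ be the cokernel of $\p:\CA\to\CA$, with projection
$u\mapsto\tint u$. The sums defining $\delta_a\p$ and $\delta^a\p$ telescope
to zero, so $\delta_a$ and $\delta^a$ are defined on $\CL$, with values in
$\CA$. The Schouten bracket
\begin{equation} \label{schouten}
\lb F,G\rb=\tint\bigl((-1)^{|F|}\,\delta^aF\,\delta_aG
-\delta_aF\,\delta^aG\bigr)
\end{equation}
is independent of coordinates and makes $\CL$ a sheaf of graded Lie algebras
\cite{GD}. This classical fact is presupposed by the statement of the
theorem; our signs are those of \cite[Section 4]{G}.

A derivation
$Z=\sum_k\bigl((\p^kf^a)\,\p_{k,a}+(\p^kg_a)\,\p^a_k\bigr)$ commutes with
$\p$, and hence acts on $\CL$. Integration by parts gives
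\begin{equation} \label{parts}
ZF=\tint\bigl(f^a\,\delta_aF+g_a\,\delta^aF\bigr).
\end{equation}

\section{The Deligne 2-groupoid}

Let $(\fl,D)$ be a dg Lie algebra which vanishes in degrees below $-1$, and
let $\m$ be a nilpotent commutative algebra. The Deligne 2-groupoid
$\CC(\fl\otimes\m)$ of \cite[Section 2]{G} has the following cells. Its
objects are the $\mu\in\fl^1\otimes\m$ with $D\mu+\half[\mu,\mu]=0$; put
$D_\mu=D+[\mu,-]$. A 1-morphism from $\mu$ to $\nu$ is an element $\exp(Y)$,
$Y\in\fl^0\otimes\m$, such that $\nu$ equals
$$
\exp(Y)*\mu=\mu-\sum_{n\ge0}\frac{\ad(Y)^n}{(n+1)!}\,D_\mu Y .
$$
A 2-morphism from $\exp(Y)$ to $\exp(Y')$ is an element
$u\in\fl^{-1}\otimes\m$ with $\exp(Y')=\exp(Y)\exp(D_\mu u)$. Products of
exponentials are given by the Campbell--Hausdorff formula.

A morphism of 2-groupoids is a weak equivalence if it is bijective on
isomorphism classes of objects ($\pi_0$) and, at each object, on
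automorphisms modulo 2-morphisms ($\pi_1$) and on 2-automorphisms of the
identity ($\pi_2$). We need only the following case of the homotopy
invariance proved in \cite{G}. The induction is that of Goldman and Millson
\cite{GM}.

\begin{proposition} \label{deligne}
If the inclusion of a dg Lie subalgebra $\g\subset\fl$ is a weak
equivalence, then so is $\CC(\g\otimes\m)\to\CC(\fl\otimes\m)$.
\end{proposition}

\begin{proof}
Put $\fa=\g\otimes\m$ and $\fl_i=\fl\otimes\m^i$. Since
$(\fl/\g)\otimes(\m^i/\m^{i+1})$ is acyclic,
\begin{equation} \label{step}
v\in\fl_i,\quad Dv\in\fa+\fl_{i+1}\quad\Longrightarrow\quad
v-Dw\in\fa+\fl_{i+1}\ \text{ for some }w\in\fl_i .
\end{equation}
In each of the three steps below, we use \eqref{step} to move an element
from $\fa+\fl_i$ into $\fa+\fl_{i+1}$. This suffices, since
$\fl_1=\fl\otimes\m$ and $\fl_i=0$ for large $i$. Congruences are modulo
$\fl_{i+1}$, and $v$ lies in $\fl_i$.

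1) \emph{Every object is isomorphic to one in $\fa$.} If an object $\mu$
lies in $\fa+v$, the equation $D\mu+\half[\mu,\mu]=0$ gives
$Dv\in\fa+\fl_{i+1}$. With $w$ as in \eqref{step}, the object
$\exp(w)*\mu\equiv\mu-Dw$ lies in $\fa+\fl_{i+1}$.

2) \emph{Every 1-morphism between objects $\mu,\nu\in\fa$ is 2-isomorphic to
one in $\exp(\fa^0)$.} Let $\nu=\exp(Y)*\mu$, where $Y=Y_0+v$ and
$Y_0\in\fa$. Then $\nu\equiv\exp(Y_0)*\mu-Dv$, so \eqref{step} applies. The
1-morphism $\exp(Y)\exp(-D_\mu w)$ is 2-isomorphic to $\exp(Y)$, and its
logarithm is congruent to $Y-Dw\in\fa+\fl_{i+1}$.

3) \emph{Every 2-morphism $u$ between 1-morphisms of $\CC(\fa)$ lies in
$\fa$.} Here $\mu$ and $D_\mu u$ lie in $\fa$. If $u\in\fa+v$, then
$Dv\in\fa+\fl_{i+1}$, so \eqref{step} applies; and $w=0$, because it has
degree $-2$.

Steps 1 and 2 give bijectivity on $\pi_0$, steps 2 and 3 on $\pi_1$, and
step 3 on $\pi_2$.
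\end{proof}

\section{Hamiltonian operators of hydrodynamic type}

\subsection{The differential}
Let $\eta$ be a flat non-degenerate contravariant metric on $X$. We work in
flat coordinates, where the matrix $\eta^{ab}$ and its inverse $\eta_{ab}$
are constant. The associated Hamiltonian operator is
$H_\eta=\half\tint\eta^{ab}\theta_a\theta_{1,b}$. It has $\delta_aH_\eta=0$
and $\delta^aH_\eta=\eta^{ab}\theta_{1,b}$, so \eqref{schouten} and
\eqref{parts} give
$$
\lb H_\eta,F\rb=-dF,\qquad\text{where}\quad
d=\sum_k\eta^{ab}\theta_{k+1,a}\,\p_{k,b} .
$$
Clearly $d^2=0$. Let $\CL_\eta$ be the sheaf of dg Lie algebras $\CL$ with
differential $-d$.

\subsection{The graded Lie algebra $\g(V,\eta)$}
Let $V$ be the span of the $\theta_a$, so that the exterior algebra
$\Lambda V$ is a subalgebra of $\CA(U)$. For $\alpha,\beta\in\Lambda V$, put
$$
\alpha\cdot\beta=-\eta_{ab}\,\p_0^a\alpha\,\p_0^b\beta .
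$$
The graded Lie algebra $\g(V,\eta)$ equals
$\Lambda^{p+1}V\oplus\Lambda^{p+2}V$ in degree $p\ge-1$, and vanishes in
lower degrees; thus its underlying space is
$\Lambda V\oplus(\Lambda V/\C)$. The first summand is abelian, and for
$\alpha\in\Lambda^{p+2}V$,
\begin{equation} \label{bracket}
[(0,\alpha),(\tilde\beta,\beta)]
=\bigl(\alpha\cdot\tilde\beta,\ (-1)^p\,\alpha\cdot\beta\bigr).
\end{equation}
We give $\g(V,\eta)$ the zero differential, and define a map of degree $0$
by
\begin{equation} \label{sigma}
\sigma(\tilde\alpha,\alpha)
=\tint\bigl(\tilde\alpha+\eta_{ab}\,t^a\,\p^b_0\alpha\bigr).
\end{equation}

Two flat charts differ locally by an affine transformation. All of the above
formulas are tensorial under linear transformations, while the translation
$t^a\mapsto t^a+c^a$ has the effect of composing $\sigma$ with the
automorphism
$$
\exp\ad(c^a\theta_a,0):(\tilde\alpha,\alpha)\longmapsto
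(\tilde\alpha+\eta_{ab}\,c^a\,\p_0^b\alpha,\ \alpha).
$$
Gluing by these rules, we obtain a locally constant sheaf of graded Lie
algebras $\g(X,\eta)$, on which $\sigma$ is globally defined. Flat
coordinates centred at $x$ identify its stalk there with $\g(T_xX,\eta)$.
(In \cite{G}, the sheaf is described by its stalks; the gluing is forced by
\eqref{sigma}.)

\subsection{The main theorem}
A Hamiltonian operator is called \emph{Darboux} if its sheaf of dg Lie
algebras is formal, meaning that this sheaf and its cohomology receive weak
equivalences from a common source.

\begin{theorem}[Getzler] \label{main}
The map $\sigma:\g(X,\eta)\to\CL_\eta$ is an injective weak equivalence of
sheaves of dg Lie algebras. Consequently $H_\eta$ is Darboux, and for every
nilpotent commutative algebra $\m$, the induced map of sheaves of Deligne
2-groupoids
$$
\CC(\g(X,\eta)\otimes\m)\longrightarrow\CC(\CL_\eta\otimes\m)
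$$
is a weak equivalence.
\end{theorem}

\section{The proof of the main theorem}

Take flat coordinates centred at a point $x$, and a convex open
neighbourhood $U$ of the origin. Put $A=\CA(U)$ and $L=A/\p A$. The stalk
$\CL_x$ is the direct limit of the spaces $L$ as $U$ shrinks, so we study
$\sigma:\g(V,\eta)\to L$.

The derivations
$$
d_0=\sum_k\eta^{ab}\theta_{k,a}\,\p_{k,b},\qquad
e=\sum_k\eta_{ab}\,t^a_k\,\p^b_k,\qquad
N=\sum_k\bigl(t^a_k\,\p_{k,a}+\theta_{k,a}\,\p^a_k\bigr)
$$
commute with $\p$, and so act on $L$. Evaluating on the variables $t^a_k$
and $\theta_{k,a}$, we find
\begin{equation} \label{relations}
de+ed=\p,\qquad d_0e+ed_0=N,\qquad e^2=0 .
\end{equation}
In particular, $d$ and $e$ anticommute on $L$. Formula \eqref{sigma} now
reads $\sigma(\tilde\alpha,\alpha)=\tint\tilde\alpha+e\tint\alpha$.

\begin{lemma} \label{morphism}
The map $\sigma$ is a morphism of dg Lie algebras, and is injective on
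cohomology.
\end{lemma}

\begin{proof}
Since $d$ kills $\Lambda V$ and anticommutes with $e$ on $L$, we have
$d\sigma=0$.

Let $\alpha\in\Lambda^{p+2}V$ and $\tilde\alpha,\beta\in\Lambda V$. Directly
from \eqref{schouten},
$$
\lb\tint\tilde\alpha,\tint\beta\rb=0,\qquad
\lb e\tint\alpha,\tint\beta\rb=\tint\alpha\cdot\beta .
$$
By \eqref{schouten} and \eqref{parts}, $e$ acts on $L$ as
$-\lb\half\tint\eta_{ab}t^at^b,-\rb$, so it is an odd derivation of the
bracket. Applying it to the second equation, as in the theory of derived
brackets \cite{KS}, and using $e^2=0$, we obtain
$$
\lb e\tint\alpha,e\tint\beta\rb=(-1)^p\,e\tint\alpha\cdot\beta .
$$
These three equations say that $\sigma$ respects the brackets of
$\g(V,\eta)$.

Setting $t^a_k=\theta_{k,a}=0$ for all $k>0$ kills $\p A+dA$ and leaves
$\tilde\alpha+\eta_{ab}t^a\p_0^b\alpha$ unchanged. Hence if
$\sigma(\tilde\alpha,\alpha)$ is exact, then $\tilde\alpha=0$ and $\alpha$
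is constant; that is, $(\tilde\alpha,\alpha)$ is zero in $\g(V,\eta)$.
\end{proof}

The next lemma consists of the Poincar\'e lemma and the inversion of the
Euler vector field, both obtained by integrating along rays.

\begin{lemma} \label{radial}
\textup{(a)} Every cocycle in $A$ lies in $\Lambda V+dA$.

\textup{(b)} Every cocycle in $L$ has the form $\tint c+NG$, where $c\in\C$
and $G$ is a cocycle in $L$.
\end{lemma}

\begin{proof}
For $u\in A$ and $0\le s\le1$, define $u(s)$ by multiplying by $s$ every
variable other than the $\theta_{0,a}$ in case (a), and every variable in
case (b). Let $E$ be the Euler vector field in the rescaled variables. Since
$Eu(s)=s\,u'(s)$,
$$
u=u(0)+EIu,\qquad\text{where}\quad
Iu=\int_0^1\bigl(u(s)-u(0)\bigr)\,\frac{ds}{s}\in A .
$$
In both cases the rescaling commutes with $d$, and hence so does $I$.

In case (a), $u(0)\in\Lambda V$ and $E=dh+hd$, where
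$h=\sum_k\eta_{ab}\,t^a_k\,\p^b_{k+1}$. Thus $du=0$ implies $u=u(0)+dhIu$.
In case (b), $u(0)\in\C$ and $E=N$. The rescaling now commutes with $\p$ as
well, so $I$ acts on $L$, and for a cocycle $\tint u$ we take $G=I\tint u$.
\end{proof}

The following lemma takes the place of the long exact sequence.

\begin{lemma} \label{key}
If $G\in L$ is a cocycle, then $d_0G$ is cohomologous to $\tint\alpha$ for
some $\alpha\in\Lambda V$.
\end{lemma}

\begin{proof}
By \eqref{parts}, $d_0G=\tint\eta^{ab}\theta_a\,\delta_bG$. The derivation
$d$ commutes with $\p$, and also with each $\p_{k,b}$, because its
coefficients do not involve the even variables. Hence
$d\,\delta_bG=\delta_b\,dG=0$ in $A$. As $d\theta_a=0$, the density
$\eta^{ab}\theta_a\,\delta_bG$ is a cocycle in $A$, and Lemma
\ref{radial}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in L$ be a cocycle, and write $F=\tint c+NG$ as in Lemma
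\ref{radial}(b). Both $G$ and $eG$ are cocycles, so Lemma \ref{key} provides
$\alpha,\tilde\alpha\in\Lambda V$ and $P,Q\in L$ with
$$
d_0G=\tint\alpha+dP,\qquad d_0eG=\tint\tilde\alpha+dQ .
$$
By \eqref{relations},
$$
F=\tint c+d_0eG+ed_0G=\sigma(c+\tilde\alpha,\alpha)+d(Q-eP).
$$
Thus $\sigma$ is surjective on cohomology, and by Lemma \ref{morphism} it is
a weak equivalence $\g(V,\eta)\to L$. Passing to the limit over $U$, we see
that $\sigma$ is a weak equivalence on every stalk.

The differential of $\g(X,\eta)$ is zero. It follows that $\sigma$ is
injective and identifies $\g(X,\eta)$ with the cohomology of $\CL_\eta$, so
that $\CL_\eta$ is formal. Finally, the cells of the Deligne 2-groupoid are
defined by finitely many equations, so its formation commutes with taking
stalks. The last assertion is therefore Proposition \ref{deligne}, applied
to the image of $\sigma$ in each stalk of $\CL_\eta$.
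\end{proof}

\end{document}
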